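\documentclass[10pt,aps,prd,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\x}{\chi}
\newcommand{\qeff}{q_\text{eff}}
\newcommand{\rhodm}{\rho_{_\text{DM}}}
\newcommand{\tint}{t_\text{int}}
\newcommand{\defl}{\text{def}}
\newcommand{\mAp}{m_{A^\prime}}
\newcommand{\eV}{\text{eV}}
\newcommand{\meV}{\text{meV}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\vv}{{\bf v}}
\newcommand{\kv}{{\bf k}}
\newcommand{\pv}{{\bf p}}
\newcommand{\dv}{{\bf d}}
\newcommand{\Xv}{{\bf X}}
\newcommand{\vw}{{\bf v}_\text{wind}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Direct Deflection of Dark Matter, With and Without a Deflector}
\author{Claude}
\date{Autonomous unpublished manuscript}

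\begin{abstract}
Direct deflection searches for millicharged dark matter by driving a charge wave with an electric field and reading it out in a neighboring shielded resonator. We improve its projected reach in two ways, at fixed shielded volume, temperature, quality factor, and run time. Placing the detector inside the deflector raises the signal-to-noise ratio about fiftyfold throughout the particle regime, including the freeze-in masses. We prove that no electrostatic deflector with the same integrated field can gain more than a further factor of 3.6 in charge. For light bosons this limit can be passed by removing the deflector. If the particle and antiparticle waves have independent phases, their interference produces order-one charge fluctuations, which correlate two separately shielded resonators. With quantum-limited amplifiers, this signal probes charges a hundred times smaller than direct deflection at a mass of 0.1 meV, and it stays ahead of the original projection up to a few meV.
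\end{abstract}

\maketitle

Dark matter (DM) may carry a tiny effective electric charge, for instance through a kinetically mixed dark photon~\cite{Holdom}. Such DM can be produced by freeze-in at keV--MeV masses~\cite{Dvorkin} and by misalignment at lower masses~\cite{Bogorad}. Over most of this range, a single particle deposits too little energy to be seen in a scattering experiment.

Berlin, D'Agnolo, Ellis, Schuster, and Toro proposed measuring a collective response instead~\cite{DD}. In their ``direct deflection'' setup, an oscillating electric field separates the two charge species inside one shield, and an LC circuit senses the resulting charge wave inside a second shield downwind. The method has since been extended to particles bound to the Sun~\cite{Schutz} and to millicharged radiation~\cite{Radiation}. For halo DM, the original layout remains the reference design~\cite{WISP}, and we know of no stronger projection for the method.

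In this work, we improve on that projection and bound how much further deflection can go. First, we solve for the signal of a deflector that encloses its detector, for any velocity distribution and beyond the limit of short transit times. This layout probes charges about 2.7 times smaller. Second, we prove an upper bound on the signal that holds for every electrode geometry, frequency, and DM mass. Third, we show that a passive experiment can exceed this bound. Light bosonic DM arrives with charge waves of its own, far larger than those a laboratory field can induce. Replacing the deflector by a second detector improves the reach in charge by a factor of 50--100 at a mass of $0.1 \ \meV$, depending on the amplifier. Table~\ref{tab:reach} collects these results.

Several ingredients come from earlier work. Concentric shells are the geometry of Cavendish tests~\cite{Williams}. Their sensitivity to a millicharged plasma was noted in Ref.~\cite{Mitra} and developed for thermalized terrestrial particles in Ref.~\cite{Cavendish}. Ref.~\cite{DD} remarked that they might avoid a geometric penalty, but did not compute the gain. Interference fluctuations in the mass density of wave DM are well known~\cite{Hui,Cheong}, and correlating them between sensors has been proposed for quadratic and gravitational couplings~\cite{Intensity,Kim}. To our knowledge, the concentric signal in a DM wind, the bound, and the search for interference fluctuations of \emph{charge} are new.

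\emph{Model and Benchmark.}
The DM $\x$ has mass $m_\x$, charges $\pm e \qeff$ in equal numbers, and total number density $n_\x = \rhodm / m_\x$. We use Heaviside--Lorentz natural units. The strength of its response to a potential is set by
\be
\omega_p^2 \equiv \frac{(e \qeff)^2 \rhodm}{m_\x^2} ~,~~ m_D^2 \equiv \frac{2 \omega_p^2}{v_0^2} ~.
\ee
Unless stated otherwise, the velocity distribution is
\be
\label{eq:f}
f(\vv) = (\pi v_0^2)^{-3/2} \, e^{-|\vv - \vw|^2 / v_0^2} ~.
\ee
For numerical values we take $\rhodm = 0.4 \ \text{GeV}/\text{cm}^3$, $v_0 = 220 \ \text{km/s}$, and $\xi \equiv v_\text{wind}/v_0 = 1$.

All setups are compared using the most ambitious electric-readout parameters of Ref.~\cite{DD}. There are two shielded regions, each of volume $V_\text{sh} = 10 \ \text{m}^3$, which corresponds to a sphere of radius $R = 1.34 \ \text{m}$. The circuits have temperature $T = 100 \ \text{mK}$ and quality factor $Q = 10^7$, and they run for $\tint = 1 \ \text{yr}$. The deflector, when present, has mean field $\langle E_\defl \rangle = 10 \ \text{kV/cm}$. The reach is defined by a power signal-to-noise ratio (SNR) of 2.7, as in that work.

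\emph{Overview of the Signal.}
Consider a pickup electrode inside a shield. Let $\psi(\xv)$ be the potential when the pickup is at unit voltage and the shield is at zero. The capacitance is $C = \int d^3 \xv \, |\nabla \psi|^2$, and a DM charge density $\rho_\x$ induces the charge~\cite{Ramo}
\be
\label{eq:ramo}
\cQ = - \int d^3 \xv ~ \psi \, \rho_\x ~.
\ee
We use a single spherical pickup of radius $2R/3$, centered in a shield of radius $R$. It has
\be
\label{eq:pickup}
C = 8 \pi R ~,~~ \Psi \equiv \int d^3 \xv \, \psi = \frac{20 \pi}{27} R^3 ~.
\ee

A deflector driven at angular frequency $\omega$ gives a coherent signal. For a circuit limited by thermal noise,
\be
\label{eq:SNRdef}
\text{SNR} = \frac{Q \, \tint}{4 T} \, \frac{\omega |\cQ|^2}{C} \equiv \frac{Q \, \tint}{4 T} ~ v_0 \, m_D^4 \, \cE^2 \, \cF ~,
\ee
where $\cE \equiv \int d^3 \xv \, |\bm{E}_\defl| = \langle E_\defl \rangle V_\text{sh}$ is the integrated field. The second equality defines a dimensionless efficiency $\cF$, which contains all of the dependence on geometry and frequency. For the benchmark, the reach is
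\be
\label{eq:reachdef}
\qeff / m_\x = 7.6 \times 10^{-19} \ \eV^{-1} \times \cF^{-1/4} ~.
\ee

The side-by-side layout of Ref.~\cite{DD} operates at $\omega = 10^5 \ \text{s}^{-1}$. From the far-field density derived there, with an ideal pickup and an average over the sidereal day, we estimate
\be
\label{eq:F0}
\cF_\text{side} \simeq 5.1 \times 10^{-6} ~.
\ee
This is our baseline. It is small because the charge wave spreads before it reaches the detector, and because the wind points away from the detector for most of the day.

\emph{Enclosing the Detector.}
Both losses are avoided if the detector shield is itself the driven electrode. Surround it with a grounded sphere of radius $\beta R$ and apply the drive across the gap. The deflector field vanishes inside the detector, but the potential does not, and DM arriving from every direction crosses the gap. We choose $\beta = 2^{1/3}$, so that the gap and the detector each have volume $V_\text{sh}$. The benchmark mean field then corresponds to a voltage of 350 kV and a peak field of $13 \ \text{kV/cm}$.

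In the Supplementary Material, we show that in the particle regime ($m_\x v_0 R \gg 1$)
\begin{align}
\label{eq:Fconc}
\cF_\text{conc} &= \frac{|I|^2}{8 \pi \, (\beta - 1)^2} \left( \frac{v_0}{\omega R} \right)^3 , \\
I &\equiv \Big\langle \big[ j_0 (2u/3) - j_0 (u) \big] \big[ e^{iu} - \beta^{-1} e^{i \beta u} \big] \Big\rangle ~. \nonumber
\end{align}
Here $u \equiv \omega R / v$, $j_0 (u) = \sin u / u$, and the brackets denote an average over the DM speed $v$ in the laboratory. This result holds for any $f(\vv)$, however anisotropic, and it makes no expansion in $u$.

At the baseline frequency, the small-$u$ limit gives $\cF_\text{conc} \simeq 1.5 \times 10^{-4}$, so geometry alone gains a factor of about 30. Raising the frequency to $\omega = 2 v_0 / R$ gives $|I| \simeq 0.060$ and
\be
\label{eq:Fnum}
\cF_\text{conc} \simeq 2.7 \times 10^{-4} \simeq 50 ~ \cF_\text{side} ~.
\ee
One week of data then matches one year with the side-by-side layout. At any fixed charge, the accessible masses grow by a factor of 2.7.

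\emph{A Limit on Deflection.}
One might hope for much larger gains from many electrodes, traveling waves, or larger detectors. The following bound limits all such designs. In linear electrostatic response, with the distribution of Eq.~(\ref{eq:f}),
\be
\label{eq:bound}
\cF \le \frac{\xi + \sqrt{\pi}}{(2592 \, \pi^4)^{1/3}} \simeq 0.044 ~.
\ee
It holds for any shape and phasing of the deflector, any size and shape of the detector, and any frequency. It also holds for any $m_\x$, including masses whose de Broglie wavelength exceeds the apparatus, a regime left open in Ref.~\cite{DD}. The proof is in the Supplementary Material.

The best possible reach therefore scales as $\cE^{-1/2} (T / Q \, \tint)^{1/4}$, and the concentric layout is within a factor of $(0.044 / \cF_\text{conc})^{1/4} \simeq 3.6$ of it. A larger gain requires better hardware or a different kind of signal.

\emph{Spontaneous Dark Matter Waves.}
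At the threshold of sensitivity, the deflector changes the density of each species by less than one part in $10^5$. Sub-eV DM, however, is bosonic and highly occupied. Each species is then a random superposition of waves, and its density fluctuates by $100\%$ over a de Broglie wavelength. If the particle and antiparticle waves have independent phases, the two interference patterns do not cancel. The halo is neutral on average, but for a complex scalar its local charge density has variance
\be
\label{eq:sigma}
\sigma_\rho^2 = \tfrac{1}{2} \, (e \qeff \, n_\x)^2 ~.
\ee
The amplitude $\sigma_\rho$ is first order in $\qeff$, whereas a deflected wave is second order. The fluctuations have wavenumber $\sim m_\x v_0$ and frequency $\sim m_\x v_0^2$. For $m_\x = 0.1 \ \meV$ these are $(2.7 \ \text{m})^{-1}$ and $8 \times 10^4 \ \text{s}^{-1}$, close to the scales for which the detector of Ref.~\cite{DD} was designed.

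Independent phases are an assumption about the local state of the DM. It holds for an incoherent gas specified by its occupation numbers. It fails for a field of spatially constant phase, as produced by homogeneous misalignment~\cite{Bogorad} and assumed in Ref.~\cite{Cavity}, since the two patterns are then identical. Magnetic fields along the way tend to unlock them. We estimate in the Supplementary Material that the geomagnetic field suffices for $\qeff \gtrsim 10^{-24}$, provided that the range of the mediator exceeds the Earth's radius.

\emph{Detecting Spontaneous Waves.}
In a single circuit, these waves would look like a slight rise in temperature. We therefore use two identical detectors in adjacent shields, with centers separated by $d = 2R$. Their thermal and amplifier noises are independent, while the DM passes through both. The observable is the cross-spectrum
\be
\label{eq:S12def}
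S_{12} (\omega) \equiv \int dt ~ e^{i \omega t} \, \langle \cQ_2 (t) \, \cQ_1 (0) \rangle ~,
\ee
which we express through a dimensionless overlap $\cM$,
\be
\label{eq:Mdef}
\omega \, |S_{12} (\omega)| \equiv \sigma_\rho^2 \, \Psi^2 \, \cM ~.
\ee
For circuits tuned to $\omega = m_\x v_0^2$, we show that for any orientation
\be
\label{eq:Mlow}
\cM \ge \cM_0 - 7.1 \, (m_\x v_0 R)^2 ~,~~ \cM_0 \simeq 1.31 ~.
\ee
At larger masses, each detector averages over many interference cells and $\cM$ falls as $m_\x^{-3}$. Using a Gaussian approximation to the form factor of the pickup, we find $\cM \simeq 0.74 - 0.98$ at $0.1 \ \meV$, depending on orientation. At $1 \ \meV$, its root-mean-square over the day is $\cM \simeq 0.006$.

The signal has a fractional bandwidth of order one, so no fine scan is needed. The circuit filters it in the same way as its own thermal noise. Useful information therefore extends well outside the resonance line, until amplifier noise dominates, as is familiar from axion searches~\cite{Chaudhuri}. Let the amplifiers have noise temperature $\eta \, \omega / 2$, so that $\eta = 1$ is the standard quantum limit~\cite{Clerk}. At the optimal coupling we find
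\be
\label{eq:SNRcorr}
\text{SNR} = \frac{Q \, \tint}{6 \sqrt{3} ~ \eta \, T} \left[ \frac{25 \pi}{729} \, (e \qeff \, n_\x)^2 \, R^5 \, \cM \right]^2 .
\ee
This assumes that the useful bandwidth, $\sqrt{3} \, T / (\eta \, Q)$, is small compared to $\omega$. For the benchmark, that requires $m_\x \gg 3 \ \mu\eV / \eta$.

Eqs.~(\ref{eq:SNRdef}) and (\ref{eq:SNRcorr}) are the same statistic, the squared ratio of the mean of an estimator to its standard deviation. Both are proportional to $(\qeff / m_\x)^4 \, Q \, \tint / T$. Although the new signal is stochastic, its advantage thus does not shrink in a longer run.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{lccccc}
Setup & $m_\x$ & $\omega \ [\text{s}^{-1}]$ & Efficiency or overlap & $\qeff / m_\x \ [\eV^{-1}]$ & Gain in $\qeff$ \\
\hline
Side-by-side deflector~\cite{DD} & $\gtrsim 0.1 \ \meV$ & $1.0 \times 10^5$ & $\cF \simeq 5.1 \times 10^{-6}$ & $1.6 \times 10^{-17}$ & 1 \\
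Concentric deflector & $\gtrsim 1 \ \meV$ & $3.3 \times 10^5$ & $\cF \simeq 2.7 \times 10^{-4}$ & $5.9 \times 10^{-18}$ & 2.7 \\
Any electrostatic deflector & any & any & $\cF \le 0.044$ & $\ge 1.66 \times 10^{-18}$ & $< 10$ \\
\hline
Two detectors & $1 \ \meV$ & $2.9 \times 10^5$ & $\cM \simeq 0.006$ & $1.7 \ (3.6) \times 10^{-18}$ & 9 (4) \\
Two detectors & $0.1 \ \meV$ & $7.9 \times 10^4$ & $\cM \simeq 0.74$ & $1.5 \ (3.2) \times 10^{-19}$ & 106 (50) \\
Two detectors & $0.01 \ \meV$ & $8.2 \times 10^3$ & $\cM \ge 1.29$ & $1.1 \ (2.4) \times 10^{-19}$ & 140 (66) \\
\end{tabular}
\end{ruledtabular}
\caption{Projected reach for a total shielded volume of $20 \ \text{m}^3$, $T = 100 \ \text{mK}$, $Q = 10^7$, and one year at the listed frequency. The last three rows are for a complex scalar with independent particle and antiparticle phases. They assume $\eta = 1$, with $\eta = 20$ in parentheses. The last row lies below the mass range treated in Ref.~\cite{DD}, and its gain is relative to the first row extended at constant $\qeff / m_\x$.}
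\label{tab:reach}
\end{table*}

\emph{Expected Reach.}
For the benchmark, Eq.~(\ref{eq:SNRcorr}) gives
\be
\label{eq:reachcorr}
\qeff / m_\x = 1.3 \times 10^{-19} \ \eV^{-1} \times \eta^{1/4} \, \cM^{-1/2} ~.
\ee
Table~\ref{tab:reach} shows results for $\eta = 1$ and $\eta = 20$. The latter corresponds to ten noise quanta, as reported for a SQUID amplifier at audio frequencies~\cite{Falferi}. At the optimal coupling, the back-action noise of the amplifier is half of the thermal noise. Stronger coupling than this has been achieved with an 11.5 kHz resonator at 135 mK~\cite{Vinante}.

At $0.1 \ \meV$, the pair of detectors reaches $\qeff \simeq 1.5 \times 10^{-23} \, \eta^{1/4}$. This is 50--100 times below the baseline, and 5--11 times below what \emph{any} deflector obeying Eq.~(\ref{eq:bound}) could achieve. Above a meV the reach in $\qeff / m_\x$ weakens as $m_\x^{3/2}$. It meets the concentric deflector near $1 - 2 \ \meV$ and the baseline near $3 - 5 \ \meV$.

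Part of the gain needs no amplifier performance beyond that assumed in Ref.~\cite{DD}. If we use only the frequencies inside the resonance line, where thermal noise is taken to dominate, the reach at $0.1 \ \meV$ is still five times better than the baseline.

These projections include only thermal and amplifier noise. The concentric layout requires a readout that floats at the drive voltage, as in Ref.~\cite{Williams}. The two-detector search needs no high voltage, but it requires any noise common to both circuits to be below about $10^{-5}$ of their noise power. Its lowest frequency in Table~\ref{tab:reach} calls for a 50 H inductor, compared to 0.5 H at $0.1 \ \meV$, so $Q = 10^7$ is a more demanding assumption there.

\emph{Daily Modulation.}
The wind carries each interference cell from one detector to the other. The magnitude and phase of $S_{12}$ therefore vary over a sidereal day, which helps to distinguish DM from common environmental noise. The magnitude changes by about $25\%$ at $0.1 \ \meV$ and by more than a factor of six at $1 \ \meV$. The concentric signal has no daily modulation. A candidate could instead be tested against the frequency dependence and phase of $I$ in Eq.~(\ref{eq:Fconc}).

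\emph{Comparison to Other Searches.}
Recent laboratory proposals for ultralight millicharged scalars use the current of order $\qeff^2$ that an applied magnetic field induces at frequency $2 m_\x$~\cite{Magnetometer,Cavity}. Ref.~\cite{Cavity} projects a sensitivity down to $\qeff \sim 10^{-19}$ in narrow windows between 1 and $100 \ \mu\eV$. The signal proposed here reaches $\qeff \sim 10^{-24} - 3 \times 10^{-23}$ between 10 and $100 \ \mu\eV$. That comparison is not at equal hardware, since Ref.~\cite{Cavity} is based on existing cavities.

Arguments based on Galactic magnetic fields~\cite{Stebbins} would constrain a true millicharge below every entry of Table~\ref{tab:reach}, including the baseline. They do not apply to a dark photon whose range is well below Galactic scales. In that case the dark gauge coupling must respect limits on self-interactions~\cite{Bogorad}. We have not constructed a cosmological history for sub-eV masses.

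\emph{Discussion.}
In the particle regime, the improvement found here is a constant factor, and Eq.~(\ref{eq:bound}) shows that electrostatic design can offer no more than that at fixed $\cE$. We have not shown that the bound can be attained, so part of the remaining factor of 3.6 may be available.

In the wave regime the gain is much larger, because interference supplies the charge separation that the deflector would otherwise have to create. The two searches use the same pickup and similar frequencies. A program built for freeze-in DM could thus also search for sub-meV bosons by adding a second detector and turning off the drive.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Direct Deflection of Dark Matter, With and Without a Deflector} \\
\vspace{0.05in}
{\it \large Supplementary Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

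We begin with the response to a deflector, which gives Eqs.~(\ref{eq:F0})--(\ref{eq:bound}). We then derive the spectrum of the spontaneous fluctuations and the two signal-to-noise ratios, and end with the conditions on the mediator. The integrals that have no closed form are one-dimensional. They were evaluated by hand with the quadrature rules stated below.

\section*{Driven Charge Densities}

\subsubsection{General Analysis}

Each particle has the Hamiltonian $\pv^2 / 2 m_\x \pm e \qeff \, \phi$, where $\phi$ is the deflector potential. A tilde denotes a spatial Fourier transform. To first order in $\phi$, the two species contribute equally to the charge density,
\be
\tilde\rho_\x (\kv, t) = - i \, (e \qeff)^2 \, n_\x \int_0^\infty d \tau ~ \big\langle \big[ e^{- i \kv \cdot \xv (\tau)} , \, e^{i \kv \cdot \xv (0)} \big] \big\rangle ~ \tilde\phi (\kv, t - \tau) ~.
\ee
Free motion gives $\xv (\tau) = \xv (0) + \vv \tau$ with $\vv = \pv / m_\x$. By the Baker--Campbell--Hausdorff formula, the commutator equals $- 2 i \sin (k^2 \tau / 2 m_\x) \, e^{- i \kv \cdot \vv \tau}$. For a drive proportional to $e^{- i \omega t}$ we obtain $\tilde\rho_\x = - \Pi \, \tilde\phi$, where
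\be
\label{eq:Pi}
\Pi (\kv, \omega) = 2 \, (e \qeff)^2 \, n_\x \int d^3 \vv \, f (\vv) \int_0^\infty d \tau ~ e^{i (\omega - \kv \cdot \vv) \tau} \, \sin \frac{k^2 \tau}{2 m_\x}
\ee
is the Lindhard function~\cite{Lindhard}. It does not depend on the statistics of the particles. Linear response is accurate here, since $2 e \qeff \, \phi / m_\x v_0^2 \simeq 8 \times 10^{-6}$ at the threshold of the concentric layout.

For $k \ll m_\x v_0$, the sine can be replaced by its argument. Using $k^2 \tilde\phi = \tilde\rho_\defl$, where $\rho_\defl$ is the charge density on the deflector electrodes, we recover the classical result of Ref.~\cite{DD},
\be
\label{eq:classical}
\rho_\x (\xv) = - \omega_p^2 \int d^3 \vv \, f (\vv) \int_0^\infty d \tau ~ \tau \, e^{i \omega \tau} \, \rho_\defl (\xv - \vv \tau) ~.
\ee

For a spherical pickup of radius $a$ in a shield of radius $R$, the source $- \nabla^2 \psi$ consists of shells of charge $+C$ at $r = a$ and $-C$ at $r = R$, with $C = 4 \pi a R / (R - a)$. Hence
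\be
\label{eq:psi}
\tilde\psi (k) = \frac{C}{k^2} \, \big[ j_0 (k a) - j_0 (k R) \big] = \Psi \Big( 1 - \frac{k^2 \, \overline{r^2}}{6} + \cdots \Big) ~,~~
\Psi = \frac{C \, (R^2 - a^2)}{6} ~,~~ \overline{r^2} = \frac{3 \, (R^2 + a^2)}{10} ~.
\ee
Setting $a = 2R/3$ gives Eq.~(\ref{eq:pickup}) and $\overline{r^2} = 13 R^2 / 30$.

\subsubsection{Concentric Geometry}

When $\psi$ and $\rho_\defl$ are spherically symmetric about the same center, the contribution of each velocity to $\cQ$ is independent of its direction. We may therefore average Eq.~(\ref{eq:classical}) over that direction without changing $\cQ$, whatever the form of $f$. With $\yv = \vv \tau$ and $\kappa = \omega / v$,
\be
\int \frac{d \Omega_v}{4 \pi} \int_0^\infty d \tau ~ \tau \, e^{i \omega \tau} \, \rho_\defl (\xv - \vv \tau) = \frac{1}{v^2} \int d^3 \yv ~ \frac{e^{i \kappa y}}{4 \pi y} \, \rho_\defl (\xv - \yv) ~.
\ee
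The kernel is the Helmholtz Green's function. Its average over a shell of radius $r^\prime$, seen from an interior point at radius $r$, is $j_0 (\kappa r) \, e^{i \kappa r^\prime} / 4 \pi r^\prime$. The deflector has charge $\cQ_\defl$ at $r^\prime = R$ and $- \cQ_\defl$ at $r^\prime = \beta R$. Inside the detector, the averaged density is then
\be
\bar\rho_\x (r) = - \omega_p^2 \, \frac{\cQ_\defl}{4 \pi R} \, \Big\langle \frac{j_0 (\kappa r)}{v^2} \, \big[ e^{i \kappa R} - \beta^{-1} e^{i \beta \kappa R} \big] \Big\rangle ~.
\ee
Now $\int d^3 \xv \, \psi \, j_0 (\kappa r) = \tilde\psi (\kappa)$ and $\kappa v = \omega$, so Eqs.~(\ref{eq:ramo}) and (\ref{eq:psi}) give
\be
\label{eq:Qconc}
\boxed{ ~ \cQ = \frac{\omega_p^2}{\omega^2} \, \frac{C \, \cQ_\defl}{4 \pi R} ~ I ~ }
\ee
with $I$ as defined in Eq.~(\ref{eq:Fconc}). The field in the gap is $\cQ_\defl / 4 \pi r^2$, so $\cE = (\beta - 1) R \, \cQ_\defl$. Substituting into Eq.~(\ref{eq:SNRdef}) with $C = 8 \pi R$ yields Eq.~(\ref{eq:Fconc}).

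For Eq.~(\ref{eq:f}) with $\xi = 1$, the distribution of $s \equiv v / v_0$ is
\be
P (s) = \frac{s}{\sqrt{\pi}} \, \big[ e^{- (s - 1)^2} - e^{- (s + 1)^2} \big] ~.
\ee
At low frequency, $I \simeq (5/54) (1 - \beta^{-1}) \langle s^{-2} \rangle (\omega R / v_0)^2$. Here $\langle s^{-2} \rangle = 2 D (1) = 1.076$, where $D$ is Dawson's integral. This gives $\cF_\text{conc} \simeq 2.5 \times 10^{-4} \, \omega R / v_0$, and the baseline frequency corresponds to $\omega R / v_0 = 0.61$.

At $\omega = 2 v_0 / R$ we have $u = 2 / s$. The integrand of $I$, including the weight $P(s)$, takes the following values in units of $10^{-3}$:
\begin{center}
\begin{tabular}{c|c@{\qquad}c|c@{\qquad}c|c}
$s$ & integrand & $s$ & integrand & $s$ & integrand \\
\hline
$1/4$ & $-6.8 - 20.7 i$ & $3/4$ & $-16.4 + 90.1 i$ & $2$ & $10.6 + 3.1 i$ \\
$5/16$ & $-20.9 + 11.9 i$ & $7/8$ & $17.0 + 84.3 i$ & $9/4$ & $5.2 + 1.1 i$ \\
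$3/8$ & $-0.6 - 5.0 i$ & $1$ & $34.8 + 67.9 i$ & $5/2$ & $2.3 + 0.4 i$ \\
$7/16$ & $-30.4 - 21.8 i$ & $5/4$ & $40.3 + 36.6 i$ & $11/4$ & $0.9 + 0.1 i$ \\
$1/2$ & $-62.3 - 0.4 i$ & $3/2$ & $30.6 + 17.4 i$ & $3$ & $0.3$ \\
$5/8$ & $-58.2 + 65.1 i$ & $7/4$ & $19.2 + 7.6 i$ & &
\end{tabular}
\end{center}
In the same units, Simpson's rule on $[1/4, 1/2]$, $[1/2, 1]$, and $[1, 3]$ gives $- 5.7 - 1.5 i$, $- 9.4 + 35.2 i$, and $32.1 + 24.3 i$. The range $s > 3$ is negligible. The range $s < 1/4$ has probability $0.0043$, and there the two brackets in $I$ are bounded by $5/16$ and $1.8$, so it contributes less than $0.003$. Thus $I \simeq 0.017 + 0.058 i$ and $|I| = 0.060 \pm 0.003$. This gives Eq.~(\ref{eq:Fnum}) to about $10\%$, and the reach to about $3\%$.

\subsubsection{Side-by-Side Geometry}

For a point charge in a spherical shield, the far-field, quasi-static density found in Ref.~\cite{DD} reads, in our notation and for $\xi = 1$,
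\be
\rho_\x = - \frac{m_D^2 \, \cE \, R}{12 \pi \, r^3} \, A (\theta) ~,~~
A (\theta) = e^{-1} \Big[ \frac{2 c^3}{\sqrt{\pi}} + e^{c^2} \, (2 c^4 + c^2 - 1) \, \text{erfc} (- c) \Big] ~,
\ee
where $c = \cos \theta$ and $\theta$ is the angle from the wind. We evaluate it at $r = 2R$, for touching shields, and treat it as uniform across the detector. An ideal pickup has $|\cQ|^2 / C = \int d^3 \xv \, |\bm{E}_\x|^2 = (4 \pi / 45) \, \rho_\x^2 R^5$. Therefore
\be
\cF_\text{side} \simeq \frac{\omega R}{v_0} \, \frac{\overline{A^2}}{103680 \, \pi} ~,
\ee
where the bar denotes the daily average. As in Refs.~\cite{DD,Griffin}, the axis is aligned with the wind once per day, so that
\be
\label{eq:day}
1 - \cos \theta = \sin^2 (42^\circ) \, (1 - \cos \omega_\oplus t) ~,
\ee
with $\omega_\oplus$ the sidereal frequency. At $\omega_\oplus t = 0, \pi/8, \dots, \pi$, the values of $A$ are $4.10$, $3.24$, $1.52$, $0.23$, $-0.33$, $-0.46$, $-0.45$, $-0.42$, and $-0.41$. The trapezoidal rule gives $\overline{A^2} \simeq 2.75$ and hence Eq.~(\ref{eq:F0}). This is an estimate, because it neglects the finite sizes of the shields. An error of a factor of two in $\cF_\text{side}$ would change the gains in Table~\ref{tab:reach} by at most $19\%$ and would not affect the reach in any other row.

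\subsubsection{Upper Bound}

We now prove Eq.~(\ref{eq:bound}). The amplitude $\phi (\xv)$ may be any complex function that vanishes at infinity and has finite $\cE = \int d^3 \xv \, |\nabla \phi|$.

Let $\phi_\x$ be the potential that $\rho_\x$ would produce in free space. Integrating Eq.~(\ref{eq:ramo}) by parts gives $\cQ = - \int d^3 \xv \, \nabla \psi \cdot \nabla \phi_\x$. The Cauchy--Schwarz inequality then implies
\be
\label{eq:step1}
\frac{|\cQ|^2}{C} \le \int d^3 \xv \, |\nabla \phi_\x|^2 = \int \frac{d^3 \kv}{(2 \pi)^3} \, \frac{|\Pi|^2 \, |\tilde\phi|^2}{k^2} ~.
\ee
By Bessel's inequality, the same bound applies to the sum of $|\cQ|^2 / C$ over any set of readout modes with orthogonal fields $\nabla \psi$, such as pickups in separate shields. Stray capacitance only lowers the left-hand side.

Next we bound $\Pi$. For the distribution of Eq.~(\ref{eq:f}), $\int d^3 \vv \, f \, e^{- i \kv \cdot \vv \tau} = e^{- i \kv \cdot \vw \tau - k^2 v_0^2 \tau^2 / 4}$. Substituting $y = k v_0 \tau$ in the full quantum expression, Eq.~(\ref{eq:Pi}), gives
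\be
\Pi = m_D^2 \, W ~,~~ W = \int_0^\infty dy ~ h (y) \, e^{i \zeta y} ~,~~ h (y) = \frac{\sin b y}{2 b} \, e^{- y^2 / 4} ~,~~
\zeta = \frac{\omega - \kv \cdot \vw}{k v_0} ~,~~ b = \frac{k}{2 m_\x v_0} ~.
\ee
Since $|\sin b y| \le b y$, we have $|h| \le (y / 2) \, e^{- y^2 / 4}$ and $|h^\prime| \le (1/2 + y^2 / 4) \, e^{- y^2 / 4}$ for every $b$. These two functions integrate to $1$ and $\sqrt{\pi}$. The first gives $|W| \le 1$. Because $h (0) = 0$, integration by parts and the second give $|\zeta W| \le \sqrt{\pi}$. The definition of $\zeta$ implies $\omega \le k v_0 (|\zeta| + \xi)$, and so
\be
\label{eq:step2}
\omega \, |\Pi|^2 \le (\xi + \sqrt{\pi}) \, v_0 \, m_D^4 \, k ~.
\ee
Combining Eqs.~(\ref{eq:step1}) and (\ref{eq:step2}), we find
\be
\label{eq:step3}
\cF \, \cE^2 \le (\xi + \sqrt{\pi}) \int \frac{d^3 \kv}{(2 \pi)^3} \, \frac{|\tilde\phi|^2}{k} = \frac{\xi + \sqrt{\pi}}{2 \pi^2} \int d^3 \xv \, d^3 \yv ~ \frac{\phi^* (\xv) \, \phi (\yv)}{|\xv - \yv|^2} ~.
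\ee

Finally, we use two sharp inequalities in three dimensions, with $\| \phi \|_{3/2} \equiv ( \int d^3 \xv \, |\phi|^{3/2} )^{2/3}$. They are the Hardy--Littlewood--Sobolev inequality~\cite{Lieb} and the isoperimetric Sobolev inequality~\cite{Federer},
\be
\int d^3 \xv \, d^3 \yv ~ \frac{|\phi (\xv)| \, |\phi (\yv)|}{|\xv - \yv|^2} \le (4 \pi^4)^{1/3} \, \| \phi \|_{3/2}^2 ~,~~~
\| \phi \|_{3/2} \le (36 \pi)^{-1/3} \int d^3 \xv \, \big| \nabla |\phi| \big| ~.
\ee
The last integral is at most $\cE$. Inserting both into Eq.~(\ref{eq:step3}) gives
\be
\boxed{ ~ \cF \le \frac{\xi + \sqrt{\pi}}{(2 \pi^2)^{1/3} \, (36 \pi)^{2/3}} = \frac{\xi + \sqrt{\pi}}{(2592 \, \pi^4)^{1/3}} ~ }
\ee
as claimed.

\section*{Spontaneous Charge Densities}
\setcounter{subsubsection}{0}

\subsubsection{General Analysis}

At frequencies far below $m_\x$, the charge density of a complex scalar is $\rho_\x = e \qeff \, (\x_+^\dagger \x_+ - \x_-^\dagger \x_-)$. In a large box of volume $V$, the non-relativistic fields are $\x_\pm = V^{-1/2} \sum_\pv a_{\pm , \pv} \, e^{i \pv \cdot \xv - i E_\pv t}$ with $E_\pv = \pv^2 / 2 m_\x$. We take the modes to be independent, with uniformly random phases and mean occupations
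\be
N_\pv = \frac{n_\x}{2} \Big( \frac{2 \pi}{m_\x} \Big)^3 f (\pv / m_\x) ~.
\ee
The mean charge density vanishes, and the variances of the two species add. As $V \to \infty$, the only terms that survive the phase average are of the form $\langle a_{\pv_2}^\dagger a_{\pv_1} a_{\pv_1}^\dagger a_{\pv_2} \rangle$, so
\be
\langle \rho_\x (\xv, t) \, \rho_\x (0, 0) \rangle = 2 \, (e \qeff)^2 \int \frac{d^3 \pv_1 \, d^3 \pv_2}{(2 \pi)^6} ~ (1 + N_{\pv_1}) \, N_{\pv_2} ~ e^{i (\pv_1 - \pv_2) \cdot \xv - i (E_{\pv_1} - E_{\pv_2}) t} ~.
\ee
The term linear in $N$ is shot noise. We drop it, since the peak occupation is $2 \times 10^{17} \, (\meV / m_\x)^4$. The remaining term at $\xv = 0$, $t = 0$ is $2 \, (e \qeff \, n_\x / 2)^2$, which is Eq.~(\ref{eq:sigma}).

Define $\kv = \pv_1 - \pv_2$ and $\vv = (\pv_1 + \pv_2) / 2 m_\x$, so that $E_{\pv_1} - E_{\pv_2} = \kv \cdot \vv$. For Eq.~(\ref{eq:f}), these are independent Gaussian vectors. The first has zero mean and variance $\mu^2$ per component, where $\mu \equiv m_\x v_0$. The second has mean $\vw$ and variance $v_0^2 / 4$ per component. For two detectors separated by $\dv$, Eqs.~(\ref{eq:ramo}) and (\ref{eq:S12def}) give
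\be
\label{eq:S12}
\boxed{ ~ S_{12} (\omega) = \sigma_\rho^2 \, \Big\langle |\tilde\psi (k)|^2 \, e^{i \kv \cdot \dv} ~ 2 \pi \, \delta (\omega - \kv \cdot \vv) \Big\rangle_{\kv, \vv} ~ }
\ee
for any ratio of the de Broglie wavelength to $R$.

\subsubsection{Long-Wavelength Limit}

When $\mu R \ll 1$, we have $|\tilde\psi|^2 e^{i \kv \cdot \dv} \to \Psi^2$. At fixed $\vv$, the product $\kv \cdot \vv$ is Gaussian with standard deviation $\mu v$. Hence
\be
\cM \to \sqrt{2 \pi} \, \big\langle z \, e^{- z^2 / 2} \big\rangle_\vv ~,~~ z \equiv \frac{\omega}{\mu v} ~.
\ee
For $\xi = 1$, the distribution of $s = v / v_0$ is now $\sqrt{2 / \pi} \, s \, [ e^{- 2 (s - 1)^2} - e^{- 2 (s + 1)^2} ]$. At $\omega = m_\x v_0^2$ we have $z = 1 / s$, and the limit is
\be
\cM_0 = 2 \int_0^\infty ds ~ \big[ e^{- 2 (s - 1)^2} - e^{- 2 (s + 1)^2} \big] \, e^{- 1 / (2 s^2)} \simeq 1.31 ~.
\ee
The value follows from the trapezoidal rule. At $s = 0.5, 0.75, \dots, 2.75$, the integrand is $0.081$, $0.362$, $0.606$, $0.641$, $0.486$, $0.276$, $0.119$, $0.040$, $0.010$, and $0.002$.

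To bound the finite-size correction, note that $\psi \ge 0$, so that $\psi / \Psi$ is a probability density. Thus $|\tilde\psi|^2 e^{i \kv \cdot \dv} = \Psi^2 \langle e^{i \kv \cdot \Xv} \rangle_\Xv$, where $\Xv$ joins a random point in one detector to a random point in the other. Its mean square is $\langle X^2 \rangle = d^2 + 2 \, \overline{r^2} = 73 R^2 / 15$. We use $|S_{12}| \ge \text{Re} \, S_{12}$ and $\cos y \ge 1 - y^2 / 2$. The delta function fixes the component of $\kv$ along $\vv$ to be $\mu z$. Averaging over the other two components gives
\be
\langle (\kv \cdot \Xv)^2 \rangle = \mu^2 \, (z^2 X_\parallel^2 + X_\perp^2) \le \mu^2 X^2 \max (1, z^2) ~.
\ee
Since $z \, e^{- z^2 / 2} \max (1, z^2) \le 3^{3/2} e^{-3/2} < 1.16$, we conclude that
\be
\cM \ge \cM_0 - \frac{\sqrt{2 \pi}}{2} \times 1.16 \times \frac{73}{15} \, (\mu R)^2 \ge \cM_0 - 7.1 \, (\mu R)^2 ~,
\ee
which is Eq.~(\ref{eq:Mlow}). For the benchmark $\mu R = 4.97 \, (m_\x / \meV)$, so $\cM \ge 1.29$ at $0.01 \ \meV$.

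\subsubsection{Shorter Wavelengths}

At larger masses, we approximate the form factor by a Gaussian with the same second moment,
\be
|\tilde\psi|^2 \simeq \Psi^2 \, e^{- k^2 \ell^2 / 2} ~,~~ \ell^2 = \tfrac{2}{3} \, \overline{r^2} = \tfrac{13}{45} R^2 ~.
\ee
This reproduces $\tilde\psi$ in Eq.~(\ref{eq:psi}) to about $1\%$ for $k R \le 2$ and $10\%$ for $k R \le 3.2$. Define $\Lambda^2 = 1 + \mu^2 \ell^2$. In the time domain, the average over $\kv$ gives $\Lambda^{-3} \exp ( - \mu^2 |\dv - \vv t|^2 / 2 \Lambda^2 )$, and the remaining average over $\vv$ is again Gaussian. We tune the circuits to $\omega = m_\x v_0^2 / \Lambda$ and set $\tau = \omega t / 2$ and $\Delta = \mu d / \Lambda$. For $\xi = 1$, the result is
\be
\label{eq:Mgauss}
\cM \simeq \frac{2}{\Lambda^3} \left| \int_{- \infty}^\infty \frac{d \tau ~ e^{2 i \tau}}{(1 + \tau^2)^{3/2}} \, \exp \left[ - \frac{\Delta^2 - 4 \Delta \tau \cos \theta + 4 \tau^2}{2 \, (1 + \tau^2)} \right] \right| ~,
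\ee
where $\theta$ is the angle between $\dv$ and the wind. We evaluate this by the trapezoidal rule with step $1/4$. Setting $\Delta = 0$ and $\Lambda = 1$ returns $1.31$, an independent check of $\cM_0$.

At $0.1 \ \meV$, $\Lambda^{-3} = 0.902$ and $\Delta = 0.96$. We find $\cM \simeq 0.98$ at $\theta = 0$ and $\cM \simeq 0.74$ at $\theta = 90^\circ$, and Table~\ref{tab:reach} uses the smaller value.

At $1 \ \meV$, $\Lambda^{-3} = 0.043$ and $\Delta = 3.5$. We find $\cM \simeq 0.012$, $0.0075$, and $0.0019$ at $\theta = 0$, $30^\circ$, and $60^\circ$. These values follow $0.012 \, e^{- 3.6 \, (1 - \cos \theta)}$. Averaging the square of this interpolation over Eq.~(\ref{eq:day}) gives a root-mean-square of $0.006$. The root-mean-square is the relevant quantity when the data are weighted by the predicted magnitude and phase at each time of day. At still larger masses $\Delta \to d / \ell \simeq 3.7$, so the integral becomes constant and $\cM \propto m_\x^{-3}$.

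\subsubsection{Correlated Phases}

Suppose instead that the classical amplitudes of the two species are related by $a_{- , \pv} = e^{i \alpha_\pv} a_{+ , \pv}$. The interference term between modes $\pv_1$ and $\pv_2$ in $\rho_\x$ then carries a factor $1 - e^{i (\alpha_{\pv_1} - \alpha_{\pv_2})}$. The integrand of Eq.~(\ref{eq:S12}) is multiplied by $1 - \cos (\alpha_{\pv_1} - \alpha_{\pv_2})$. This vanishes for constant $\alpha$, and it averages to one when $\alpha$ varies by many radians across the velocity distribution.

In the eikonal approximation, a static magnetic field shifts the phases of the two species in opposite directions. The difference $\alpha_{\pv_1} - \alpha_{\pv_2}$ changes by $2 e \qeff$ times the magnetic flux between the two incoming rays. For the Earth, with $B_\oplus \simeq 30 \ \mu\text{T}$, this is of order
\be
2 e \qeff \, B_\oplus R_\oplus^2 \simeq 4 \times \big( \qeff / 10^{-24} \big) ~.
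\ee
We therefore expect even an initially locked field to give nearly the full signal at $0.1 \ \meV$ and above, if $\mAp \lesssim R_\oplus^{-1} \simeq 3 \times 10^{-14} \ \eV$. This is an order-of-magnitude estimate. The projections in Table~\ref{tab:reach} take independent phases as an assumption.

\section*{Signal-to-Noise Ratios}

The pickup acts as a current source $d \cQ / dt$ that feeds a parallel resonator of conductance $G = \omega C / Q$. At a small detuning $\delta$, its admittance obeys $|Y|^2 = G^2 + 4 C^2 \delta^2$. A linear amplifier adds a back-action current and a voltage imprecision. We take these to be uncorrelated, with two-sided spectra that satisfy $S_I S_V = (\eta \, \omega / 2)^2$~\cite{Clerk}. The total noise, referred to the input current, is
\be
S_n (\delta) = 2 T G + S_I + |Y|^2 S_V ~.
\ee
A coherent current of amplitude $\omega |\cQ|$ and known phase has $\text{SNR} = \omega^2 |\cQ|^2 \, \tint / 2 S_n$. With $S_n = 2 T G$, this is Eq.~(\ref{eq:SNRdef}), in agreement with Ref.~\cite{DD}.

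For two detectors, divide the positive frequencies into bins of width $2 \pi / \tint$. In each bin, multiply one Fourier amplitude by the conjugate of the other, remove the predicted phase, and take the real part. For a weak signal, this quantity has mean $\omega^2 |S_{12}|$ and variance $S_n^2 / 2$. The variance comes from the detectors alone, so the DM signal need not be Gaussian. Summing over bins with optimal weights gives the standard result~\cite{Allen}
\be
\label{eq:AR}
\text{SNR} = 2 \, \tint \int_0^\infty \frac{d \omega}{2 \pi} \, \frac{\omega^4 \, |S_{12}|^2}{S_n^2} ~.
\ee
For $\eta \, \omega \ll T$, the term $G^2 S_V$ is negligible near the optimum found below. Then
\be
S_n = (2 T G + S_I) \Big( 1 + \frac{\delta^2}{\delta_0^2} \Big) ~,~~ \delta_0 = \frac{\sqrt{S_I \, (2 T G + S_I)}}{\eta \, \omega \, C} ~.
\ee
When $\delta_0 \ll \omega$, the numerator of Eq.~(\ref{eq:AR}) is constant across the band. Using $\int (d \delta / 2 \pi) \, (1 + \delta^2 / \delta_0^2)^{-2} = \delta_0 / 4$, we obtain
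\be
\text{SNR} = \frac{\tint \, \omega^3 \, |S_{12}|^2}{2 \, \eta \, C} \, \frac{S_I^{1/2}}{(2 T G + S_I)^{3/2}} ~.
\ee
The coupling to the amplifier sets $S_I$, and the maximum is at $S_I = T G$. There $\delta_0 = \sqrt{3} \, T / (\eta \, Q)$ and
\be
\label{eq:SNRopt}
\boxed{ ~ \text{SNR} = \frac{Q \, \tint}{6 \sqrt{3} ~ \eta \, T} \left( \frac{\omega \, |S_{12}|}{C} \right)^2 ~ }
\ee
Eq.~(\ref{eq:SNRcorr}) follows from Eqs.~(\ref{eq:sigma}) and (\ref{eq:Mdef}) with $\Psi^2 / C = 50 \pi R^5 / 729$. At threshold, $\omega^2 |S_{12}| / S_n \simeq 1.3 \times 10^{-5} \, \eta^{1/2}$, which justifies the weak-signal limit.

If only the band $|\delta| < \omega / 2 Q$ is used, with $S_n = 2 T G$, then Eq.~(\ref{eq:AR}) gives Eq.~(\ref{eq:SNRopt}) with $\eta$ replaced by $2 \pi T / (3 \sqrt{3} \, \omega)$. At $0.1 \ \meV$ this is $2.0 \times 10^5$, and the reach is $\qeff / m_\x \simeq 3.2 \times 10^{-18} \ \eV^{-1}$.

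In natural units, the benchmark has $R = 6.77 \times 10^6 \ \eV^{-1}$, $\cE = 8.48 \times 10^{20} \ \eV^{-1}$, $Q \, \tint / T = 5.56 \times 10^{34} \ \eV^{-2}$, $\rhodm = 3.07 \times 10^{-6} \ \eV^4$, $v_0 = 7.34 \times 10^{-4}$, and $e^2 = 0.0917$. Setting $\text{SNR} = 2.7$ gives Eqs.~(\ref{eq:reachdef}) and (\ref{eq:reachcorr}).

\section*{Conditions on the Dark Photon}

Suppose that the millicharge arises from a dark photon of mass $\mAp$ and kinetic mixing $\epsilon$. A wave in the difference of the two number densities then sources the visible potential $e \qeff \, (\tilde n_+ - \tilde n_-) / (k^2 + \mAp^2)$. Each coupling between the DM and an electrode is therefore multiplied by $k^2 / (k^2 + \mAp^2)$. This factor is at most one, so Eq.~(\ref{eq:bound}) is unaffected. The concentric projection holds for $\mAp \ll R^{-1}$, and the two-detector projection holds for $\mAp \ll \min (R^{-1}, m_\x v_0)$. Both conditions are met throughout Table~\ref{tab:reach} if $\mAp \lesssim 10^{-9} \ \eV$.

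We have also neglected the screening of the charge waves by their own dark electric field. The relative size of this effect is at most $|\Pi| / (\epsilon k)^2 \le (m_D / \epsilon k)^2$. At the charges and wavenumbers relevant to Table~\ref{tab:reach}, it is negligible for $\epsilon \gg 10^{-10}$.

\end{document}
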